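# Exactly ballistic dipoles and fractons in the 1D dipole-conserving Bose-Hubbard model with shaped tensor electric fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent tensor gauge fields have lately emerged as a means of setting fractons in motion. Simulations of a dipole-conserving Bose-Hubbard chain with truncated occupations show near-ballistic expansion under a resonant sinusoidal rank-2 electric field. Here we show that shaping the field makes the resonant dynamics exactly solvable, with no truncation. A static field plus two Lorentzian pulses per period closes all multiphoton channels and turns the dipoles into free fermions with hopping $\gamma\approx0.81J$. A fracton then has radius $\sqrt2\gamma t$, and dipoles of every moment have the same asymptotic speed $\sqrt6\gamma$. For every integer $p\ge1$, we prove that a waveform independent of the length $L$ reproduces this solution with error $O(LJt(J/U)^p)$, at no cost in speed. We also prove that the same dynamics can be generated in a tilted Bose-Hubbard chain with modulated tunneling.

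## I. Introduction

Matter coupled to a tensor gauge field obeys conservation laws that restrict its motion. When the dipole moment is conserved, an isolated charge is a fracton and can move only by emitting or absorbing dipoles [1,2]. The dipole-conserving Bose-Hubbard model (DBHM) is a simple setting for this physics [3,4], and its mobile dipoles have been observed in a tilted optical lattice [5]. A quadratic potential acts on it as a rank-2 electric field [6].

Zhang and Zhang [7] proposed modulating this field sinusoidally, in resonance with the on-site interaction. They found numerically that fractons and large dipoles then expand almost ballistically, and described the motion by hardcore bosons with density-dependent tunneling. Three difficulties remain. The hardcore model was not solved. It also omits multiphoton processes, which spoil the ballistic law at strong driving [7] and create excitations out of the Mott background itself [8]. Finally, simulations of the proposed tilted-lattice implementation showed local oscillations instead of expansion [7].

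In this work, we remove these difficulties by designing the waveform. An explicit drive gives the expansion of a fracton and of dipoles of any moment in closed form, with an error bound for the untruncated bosons. We then cancel the corrections to any prescribed order in $J/U$, so that the ballistic laws hold for times as long as any fixed power of $U/J$. The construction extends to the tilted lattice.

Several ingredients come from earlier work. Free-fermion sectors are known in static dipole-conserving spin and fermion chains [9,10], and their domain-wall profile is classical [11]. Lorentzian pulses with one-sided spectra come from mesoscopic transport [12]. Multi-tone drives have been used against heating in optical lattices [13,14], and higher-order Floquet engineering has been developed in other settings [15–17]. Our all-orders argument builds on path signatures, Chow's theorem and oscillatory controls [18–20]. The new result is that a single uniform tensor field both isolates a sector of the bosonic chain and makes it free, to arbitrary order.

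Section II sets up the model and the conditions on the drive. Section III gives the explicit waveform and solves the dipole dynamics. Section IV treats fractons and long times, Sec. V the tilted lattice, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Model

We set $\hbar=1$ and consider an open chain of $L$ sites with

$$H(t)=-J(T+T^\dagger)+UV+U\varphi'(Ut)\,Q, \tag{1}$$

$$T=\sum_{m=2}^{L-1}b_{m-1}b_m^{\dagger2}b_{m+1},\qquad V=\frac12\sum_m n_m(n_m-1),\qquad Q=\frac12\sum_m m^2n_m . \tag{2}$$

The particle number and the dipole moment $P=\sum_m mn_m$ are conserved. The tensor electric field is $E_{xx}=U\varphi'(Ut)$.

Write $\theta=Ut$ and $\epsilon=J/U$. A *waveform* is a smooth real function $\varphi(\theta)$, independent of $L$ and $\epsilon$, such that $\varphi(0)=0$ and $e^{-i\varphi}$ has a period $\tau\in2\pi\mathbb N$. The resonant drive of Ref. [7] is $\varphi=(A/U)\sin\theta$.

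The term of $T$ centered on site $m$ lowers $Q$ by 1 and changes $V$ by $k=2n_m-n_{m-1}-n_{m+1}+3$. Decompose $T=\sum_kT_k$ accordingly. We pass to the rotating frame with $e^{i(\theta V+\varphi Q)}$, which does not affect occupation measurements. There,

$$i\partial_\theta\psi=\epsilon h(\theta)\psi,\qquad h(\theta)=-\sum_k\left(e^{-i\varphi(\theta)+ik\theta}\,T_k+\text{h.c.}\right). \tag{3}$$

Averaging over a period gives

$$H_{\rm eff}=-J\sum_k(c_kT_k+\text{h.c.}),\qquad c_k=\frac1\tau\int_0^\tau e^{-i\varphi(\theta)+ik\theta}\,d\theta . \tag{4}$$

Let $\mathcal S$ be the span of the Fock states with $n_m\le2$ in which holes and doubly occupied sites alternate, with any number of singly occupied sites between them. Equivalently,

$$n_m-1=s_{m-1}-s_m,\qquad s_0,\dots,s_L\in\{0,1\}.$$

Here $s_m$ counts the hardcore dipole of Ref. [7] on the bond $(m,m+1)$, and $s_0,s_L$ are fixed boundary labels. A dipole of moment $n$ is a block of $n$ occupied bonds. A fracton is a domain wall of $s$.

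The following table lists every nonzero action of $T$ on a Fock state of $\mathcal S$.

| Process | $k$ | Matrix element | Stays in $\mathcal S$ |
|---|---|---|---|
| $202\to121$ | $-1$ | $2\sqrt2$ | yes |
| $102\to021,\ \ 201\to120$ | $0$ | $2$ | yes |
| $101\to020$ | $1$ | $\sqrt2$ | yes |
| $112\to031,\ \ 211\to130$ | $2$ | $2\sqrt3$ | no |
| $111\to030$ | $3$ | $\sqrt6$ | no |
| $121\to040$ | $5$ | $2\sqrt3$ | no |

The list is complete because both outer sites must be occupied, and alternation excludes $22$ and $212$. The first three rows move a dipole one bond to the left. The operator $T^\dagger$ needs a doubly occupied central site, so on $\mathcal S$ it only reverses those three rows.

Therefore $H_{\rm eff}$ leaves $\mathcal S$ invariant exactly when

$$c_2=c_3=c_5=0. \tag{5}$$

Suppose that, in addition, for some $\gamma>0$,

$$(c_1,c_0,c_{-1})=\frac\gamma J\left(\frac1{\sqrt2},\ \frac12,\ \frac1{2\sqrt2}\right). \tag{6}$$

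The drive then cancels the bosonic enhancement factors, and on $\mathcal S$ the Hamiltonian $H_{\rm eff}$ equals

$$H_\gamma=-\gamma\sum_{|k|\le1}2^{k/2-1}(T_k+T_k^\dagger)=-\gamma\sum_{m=2}^{L-1}\left(\sigma^+_{m-1}\sigma^-_m+\text{h.c.}\right), \tag{7}$$

where $\sigma_m^\pm$ raise and lower $s_m$. This is the XX chain.

A sinusoidal drive with $A\ne0$ meets neither condition. Its coefficients are the Bessel functions $c_k=\mathcal J_k(A/U)$. Equation (5) fails because $\mathcal J_2$ and $\mathcal J_3$ have no common nonzero root. Equation (6) fails because $|c_1|=|c_{-1}|$.

## III. Dipole dynamics under shaped resonant driving

All unwanted processes have $k\ge2$, which suggests a drive with a one-sided spectrum. With $z=e^{i\theta}$ and real $\alpha,\beta$, take

$$e^{-i\varphi(\theta)}=\frac1z\,\frac{\alpha+\beta z+z^2}{1+\beta z+\alpha z^2}. \tag{8}$$

This has modulus 1 on the unit circle. If the denominator has no zero in $|z|\le1$, its expansion in powers of $z$ gives $c_k=0$ for all $k\ge2$, and

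$$c_1=\alpha,\qquad c_0=\beta(1-\alpha),\qquad c_{-1}=1-\alpha^2-\beta^2(1-\alpha).$$

Equation (6) then reduces to

$$\beta=\frac{\alpha}{\sqrt2(1-\alpha)},\qquad 2\alpha^3-2\alpha^2-3\alpha+2=0,\qquad \gamma=\sqrt2\,\alpha J .$$

The cubic changes sign between $1/2$ and $3/5$. The root is $\alpha\approx0.573$, which gives $\beta\approx0.950$ and $\gamma\approx0.81J$. Since $\beta^2<4\alpha$, the zeros of the denominator are complex conjugates of modulus $\alpha^{-1/2}>1$, as required.

Differentiating the phase gives the field

$$E_{xx}(t)=U\left[1-\sum_\pm\frac{1-\alpha}{1+\alpha-2\sqrt\alpha\cos(Ut\pm\theta_0)}\right],\qquad \cos\theta_0=-\frac{\beta}{2\sqrt\alpha}. \tag{9}$$

It consists of a static part and two periodic trains of Lorentzian pulses.

**Result 1.** *For the field (9), every $L$, every $0<\epsilon\le1$ and every normalized $\psi\in\mathcal S$, the solution of the untruncated equation (3) satisfies*

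$$\left\|\psi(t)-e^{-iH_\gamma t}\psi\right\|\le C\,L\,Jt\,\epsilon^{\,p} \tag{10}$$

*with $p=1$ at all multiples of the period. The constant $C$ is independent of $L$, $\epsilon$, $t$ and $\psi$.*

The proof is in Appendix A.

We now solve Eq. (7) on the infinite chain, leaving boundary effects to Sec. IV. After a Jordan-Wigner transformation, the dipoles are free fermions with propagator $i^{m-l}\mathcal J_{m-l}(2\gamma t)$. A Fock state has a diagonal one-body density matrix. As in Ref. [11], it follows that

$$\langle s_m(t)\rangle=\sum_l\mathcal J^2_{m-l}(2\gamma t)\,s_l(0).$$

Taking the difference of neighboring bonds gives the charge density $\rho_m=\langle n_m\rangle-1$:

$$\rho_m(t)=\sum_l\mathcal J_{m-l}^2(2\gamma t)\,\rho_l(0). \tag{11}$$

For a dipole of moment $n$, with its hole at $j$ and its particle at $j+n$, Ref. [7] measures the expansion by

$$R_d^2=\frac1n\sum_m\left(m-j-\frac n2\right)^3\rho_m .$$

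The distribution $\mathcal J_l^2(x)$ is even in $l$, sums to 1 and has variance $x^2/2$. The particle and the hole therefore each contribute $(n/2)^3+3(n/2)\,2\gamma^2t^2$ to the sum, so

$$R_d^2(t)=\frac{n^2}{4}+6\gamma^2t^2 . \tag{12}$$

The asymptotic speed $v_d=\sqrt6\gamma$ is independent of the dipole moment. For the field (9), $v_d\approx1.99J$.

## IV. Fracton dynamics and long-time expansion

For a single extra particle on site $j$, Eq. (11) gives

$$\rho_m(t)=\mathcal J_{m-j}^2(2\gamma t),\qquad R_f^2(t)\equiv\sum_m(m-j)^2\rho_m=2\gamma^2t^2 . \tag{13}$$

The fracton has exactly the density profile of an unconstrained quantum walker, although the dipole moment is strictly conserved. For the field (9), its speed is $v_f=\sqrt2\gamma\approx1.15J$. A hole-type fracton has the opposite density.

The ballistic law also holds in individual snapshots. Let $S=\sum_m\sigma^+_{m-1}\sigma^-_m$. In the one-fracton sector,

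$$[S,S^\dagger]=\sum_m(s_{m-1}-s_m)=1,$$

and $S$ annihilates the initial state. Hence $H_\gamma=-\gamma(S+S^\dagger)$ produces an oscillator coherent state, a structure familiar from the Poissonized Plancherel measure [21]. Each $S^\dagger$ raises $\frac12\sum_m(m-j)^2(n_m-1)$ by 1. This observable is therefore Poisson distributed, with mean $\gamma^2t^2$ and relative fluctuation $1/(\gamma t)$.

Following the expansion up to time $t$ requires $L\sim Jt$. Result 1 thus covers $Jt\ll(U/J)^{1/2}$. To go further, we must cancel the higher-order corrections, including those that lead out of $\mathcal S$.

Call a measurable $2\pi$-periodic function $g$ with $|g|\le1$ an *envelope*, and define its coefficients by $c_k=\frac1{2\pi}\int_0^{2\pi}g\,e^{ik\theta}d\theta$. Let $\gamma_*$ be the supremum of the $\gamma$ for which some envelope satisfies Eqs. (5) and (6). Equation (8) and Parseval's inequality give

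$$\sqrt2\,\alpha J\le\gamma_*\le\sqrt{8/7}\,J . \tag{14}$$

The explicit field (9) therefore reaches more than 75% of $\gamma_*$.

**Result 2.** *Fix $\gamma/J$ with $0<\gamma<\gamma_*$. For every integer $p\ge1$, there is a waveform with a zero-mean field for which Eq. (10) holds at all multiples of its period. The waveform and the constant $C$ depend only on $p$ and $\gamma/J$. For $\gamma>\gamma_*$, no waveform satisfies Eq. (10), even with $p=1$.*

The threshold is the same for all $p$, so higher accuracy costs no speed. The construction is given in Appendix B.

For the last statement, take $L=3$ and compare the terms of first order in $\epsilon$ over one period. By the table in Sec. II, Eq. (10) forces Eqs. (5) and (6). Averaging $e^{-i\varphi}$ over shifts by multiples of $2\pi$ gives an envelope with the same $c_k$. Hence $\gamma\le\gamma_*$.

We next convert Result 2 into a statement about the radii on a finite chain. Suppose the initial charges are at least $\ell$ sites from both ends, and $\gamma t\le\ell/22$. Expand the fermionic one-body density matrix in powers of $t$. For $r\ge1$, the term of order $r$ is an $r$-fold commutator with the hopping matrix. It has norm at most $(4\gamma t)^r/r!$ and is supported within distance $r$ of the charges.

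The terms with $r<\ell$ are thus identical on the finite and infinite chains. Each remaining term is at most $(4e\gamma t/r)^r\le2^{-r}$, which also bounds the tail of the infinite-chain density beyond the ends. The operators defining $R_d^2$ and $R_f^2$ have norm at most $3L^4$. In the full model (1), both squared radii therefore differ from Eqs. (12) and (13) by at most

$$C\left(L^5Jt\,\epsilon^p+L^4\,2^{-\ell}\right). \tag{15}$$

Given any $\eta>0$, choose $L\sim\epsilon^{-\eta}$, $\ell\ge L/4$ and $p>6\eta$. The error (15) then vanishes as $\epsilon\to0$, uniformly over stroboscopic times with $\gamma t\le L/88$. The ballistic laws hold up to times of order $(U/J)^\eta/J$, with $\eta$ as large as desired.

## V. Realization in a tilted lattice

In the implementation of Ref. [7], single-particle tunneling and the quadratic drive act simultaneously. This generates position-dependent shifts and extra interactions that block the expansion. We avoid them by switching off the tunneling whenever the quadratic potential acts. Consider

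$$H_{\rm tilted}(t)=-J'w(Ut)(K+K^\dagger)+UV+\Delta P+U\varphi'(Ut)Q,\qquad K=\sum_{m=1}^{L-1}b^\dagger_{m+1}b_m, \tag{16}$$

where $0\le w\le1$ and $U$ is held fixed.

**Result 3.** *Let $\Delta/U$ be rational, with $2\Delta/U$ not an integer. For every $p\ge2$ there are smooth periodic functions $w$ and $\varphi$, depending only on $p$ and $\Delta/U$, with the following property. For $J'\le U$, normalized $\psi\in\mathcal S$ and all multiples $t$ of the period,*

$$\left\|\psi(t)-e^{-iH_\gamma t}\psi\right\|\le C\,L\,\gamma t\,(J'/U)^{p-1},\qquad \gamma=J'^2/U .$$

*The constant $C$ also depends only on $p$ and $\Delta/U$.*

The mechanism rests on the double commutator behind the strong-tilt expansion [3]. Using

$$[V,K]=\sum_m\left(b_{m+1}^{\dagger2}b_{m+1}b_m-b^\dagger_{m+1}b^\dagger_mb_m^2\right),\qquad [b_m,K^\dagger]=b_{m+1},\qquad [b_m^\dagger,K^\dagger]=-b^\dagger_{m-1},$$

with operators outside the chain set to zero, we find

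$$[[V,K],K^\dagger]=T+T^\dagger+\sum_{m=1}^{L-1}\left[n_m(n_m-1)+n_{m+1}(n_{m+1}-1)-4n_mn_{m+1}\right]. \tag{17}$$

Let $K_u$ be the part of $K$ that changes $V$ by $u$, so that $[V,K]=\sum_uuK_u$. The part of Eq. (17) that changes $V$ by $k$ is $\sum_uu[K_u,K^\dagger_{u-k}]$.

Conjugation by $e^{i\pi\nu Q/2}$ multiplies $T$ by $i^{-\nu}$ and $T^\dagger$ by $i^\nu$, and leaves the diagonal terms unchanged. Writing $K_{\nu,u}=e^{i\pi\nu Q/2}K_ue^{-i\pi\nu Q/2}$, we obtain

$$T_k=\frac14\sum_{\nu=0}^3\sum_u i^\nu\,u\,[K_{\nu,u},K^\dagger_{\nu,u-k}] . \tag{18}$$

Four values of the tensor gauge potential thus remove all unwanted density terms, including those at the edges. Appendix C turns this identity into a drive.

## VI. Conclusions and outlook

A shaped tensor electric field makes the resonant expansion of dipoles and fractons in the DBHM exactly solvable. The explicit field (9) does so at leading order, and refined waveforms do so to any order at the same speed. The bounds apply to untruncated bosons, and the same dynamics can be produced in a tilted lattice.

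These are strong-coupling results. We have not evaluated the constants $C$, so the bounds do not certify a particular experimental value of $U/J$. The waveforms of Results 2 and 3 come from a fixed-point argument, and their periods and peak fields may grow rapidly with $p$. Finding short waveforms of high order, and bounding local errors uniformly in $L$, remain open problems.

## Appendix A: Error bounds for untruncated bosons

Particle-number conservation ensures that all propagators exist. As a device for the proof, fix $p$ and truncate each site at $n_{\max}=2p+2$. A tilde denotes compression to this space.

Call an operator on the truncated chain *local* if it is a sum of terms, one for each block of three consecutive sites, with norms bounded independently of $L$. Constants below may depend on $p$ and on the drive, but not on $L$ or on $\epsilon\le1$.

Let $\tilde W(\theta)$, $0\le\theta\le\tau$, be generated by $\epsilon^q\tilde h(\theta)$, where $\tilde h$ is local and $q\in\{1,2\}$. For an operator $O$ on at most three consecutive sites, iterate the identity

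$$\tilde W^\dagger(\theta)O\tilde W(\theta)=O+i\epsilon^q\int_0^\theta\tilde W^\dagger(\theta')\,[\tilde h(\theta'),O]\,\tilde W(\theta')\,d\theta'$$

$p$ times. Only a bounded number of local terms contribute to each nested commutator. Hence

$$\tilde W^\dagger O\tilde W=\sum_{r<p}\epsilon^rO_r+\mathcal R,\qquad \|\mathcal R\|\le C\epsilon^p\|O\|, \tag{A1}$$

where $O_r$ contains at most $r$ factors of $\tilde h$. This is the usual locality estimate of Floquet theory [22]. We use it twice.

**Comparing two truncated evolutions.** Suppose two such propagators $\tilde W_1(\tau)$ and $\tilde W_2(\tau)$ have the same Taylor expansion through order $\epsilon^p$. Define

$$A_i=i\tilde W_i^\dagger(\tau)\,\partial_\epsilon\tilde W_i(\tau)=q_i\epsilon^{q_i-1}\int_0^\tau\tilde W_i^\dagger\,\tilde h_i\,\tilde W_i\,d\theta .$$

By Eq. (A1), each $A_i$ is a polynomial in $\epsilon$ of degree less than $p$, plus a remainder of norm at most $CL\epsilon^p$. The two polynomials coincide by assumption. Since

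$$\partial_\epsilon(\tilde W_1\tilde W_2^\dagger)=-i\tilde W_1(A_1-A_2)\tilde W_2^\dagger,$$

integration in $\epsilon$ gives

$$\|\tilde W_1(\tau)-\tilde W_2(\tau)\|\le CL\epsilon^{p+1}. \tag{A2}$$

**Removing the truncation.** Let $W$ and $\tilde W$ be generated by $\epsilon h$ and $\epsilon\tilde h$, and let $\Pi_m$ project onto $n_m\ge2p+1$. A term of $h$ raises an occupation by at most 2. For $\chi$ in the truncated space, this implies

$$\|(h-\tilde h)\chi\|\le C\sum_m\|\Pi_m\chi\|.$$

Now apply Eq. (A1), with $O=\Pi_m$, to a normalized $\psi\in\mathcal S$. At most $p-1$ factors of $\tilde h$ stand to the right of $\Pi_m$ in any $O_r$. They produce occupations of at most $2p$, so $O_r\psi=0$. Thus $\|\Pi_m\tilde W(\theta)\psi\|\le C\epsilon^p$, and Duhamel's formula gives

$$\|(W(\tau)-\tilde W(\tau))\psi\|\le\epsilon\int_0^\tau\|(h-\tilde h)\tilde W(\theta)\psi\|\,d\theta\le CL\epsilon^{p+1}. \tag{A3}$$

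**Many periods.** Suppose that $\tilde W(\tau)$ agrees through order $\epsilon^p$ with $Z=e^{-i\epsilon^q\tau\tilde h_*}$, where $\tilde h_*$ is local and leaves $\mathcal S$ invariant. Use

$$W(\tau)^N-Z^N=\sum_{l=0}^{N-1}W(\tau)^{N-1-l}\,(W(\tau)-Z)\,Z^l .$$

Every $Z^l\psi$ lies in $\mathcal S$, so Eqs. (A2) and (A3) apply to each term. With $N=Ut/\tau$,

$$\|(W(\tau)^N-Z^N)\psi\|\le CL\,Ut\,\epsilon^{p+1}. \tag{A4}$$

For Result 1, take $p=q=1$ and let $\tilde h_*$ be the time average of $\tilde h$. Agreement at first order is automatic, and $J\tilde h_*$ acts on $\mathcal S$ as $H_\gamma$. Equation (A4) is then Eq. (10). ∎

## Appendix B: Waveforms of arbitrary order

By Appendix A, it suffices to match the truncated Dyson series over one period. We match its scalar iterated integrals, which makes the construction independent of $L$.

**Signatures.** Let $\mathcal V$ be a finite-dimensional real vector space. Work in its tensor algebra with all degrees above $p$ set to zero. Let $\mathfrak g$ be the Lie algebra generated by $\mathcal V$, and let $G=\exp\mathfrak g$. The dilation $D_\lambda$ is the automorphism that multiplies degree $r$ by $\lambda^r$.

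The signature $\Sigma(v)$ of a control $v(\theta)\in\mathcal V$ is the endpoint of the solution of $\Sigma'=v\Sigma$ with $\Sigma(0)=1$. By Chen's theorem [18], $\log\Sigma(v)$ belongs to $\mathfrak g$. Its degree-one part is $\int v\,d\theta$. Signatures multiply when controls are concatenated.

If the Hamiltonian $\tilde h[v]$ is real-linear in $v$, the substitution $v\mapsto-i\epsilon\tilde h[v]$ turns $\Sigma(v)$ into the Dyson series through order $\epsilon^p$.

**A regular loop.** Let $\mathcal V$ be a direct sum of subspaces $\mathcal V_\nu$. A *word* is a sequence $y=(y_1,\dots,y_n)$ with each letter assigned to one of these subspaces. Put

$$\Phi(y)=e^{y_n}\cdots e^{y_1}.$$

Call the word a *loop* if $\Phi(y)=1$. Call it *regular* if the differential of $\Phi$ at $y$ is onto when each letter is varied within its own subspace. We claim that regular loops with arbitrarily small letters exist, which is a form of Chow's theorem [19].

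For a loop, the range of the differential is a subspace of $\mathfrak g$, and these ranges add under concatenation. A loop whose range $\mathfrak h$ has maximal dimension therefore has a range containing that of every other loop.

The one-letter loops $y_1=0$ give $\mathcal V\subset\mathfrak h$. For $x\in\mathcal V_\nu$, enclose the maximal loop between the letters $-\lambda x$ and $\lambda x$. This gives $e^{\lambda x}\mathfrak he^{-\lambda x}\subset\mathfrak h$, and hence $[x,\mathfrak h]\subset\mathfrak h$. Thus $\mathfrak h=\mathfrak g$. Finally, $\Phi(\lambda y)=D_\lambda\Phi(y)$, so the letters can be scaled down without losing regularity.

**From approximate pulses to an exact signature.** Let $y$ be a regular word. Suppose that for each integer $M$, and each $x$ near a letter, we have a pulse $v_M(\theta;x)$ of fixed duration $\tau_0$. Assume that the pulses are uniformly bounded, continuous in $x$, and satisfy

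$$\int_0^{\tau_0}v_M(\theta;x)\,d\theta\longrightarrow x\qquad(M\to\infty) \tag{B1}$$

uniformly in $x$.

Repeat each pulse $M$ times. Then

$$D_{1/M}\,\Sigma(v_M)^M=\exp\sum_{r=1}^pM^{1-r}\,[\log\Sigma(v_M)]_r\longrightarrow e^x$$

uniformly. Let $\Phi_M$ be $D_{1/M}$ applied to the signature of the whole sequence. It is continuous and converges uniformly to $\Phi$ near $y$.

Restrict to a slice through $y$ on which $\Phi$ is a local diffeomorphism. Choose coordinates in which $\Phi$ is the identity on a closed ball of radius $\delta$ about 0. For large $M$ we have $|\Phi_M(x)-x|\le\delta/2$ on this ball. If $|\xi|\le\delta/2$, the map $x\mapsto x-\Phi_M(x)+\xi$ sends the ball into itself, and Brouwer's theorem gives a solution of $\Phi_M(x)=\xi$. We have proved the following covering property.

*There is a fixed neighborhood $\mathcal N$ of $\Phi(y)$ such that, for all large $M$, every element of $D_M\mathcal N$ is exactly the signature of such a pulse sequence.*

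**Proof of Result 2.** Since $\gamma<\gamma_*$, rescaling gives an envelope $g$ with $\sup|g|<1$ that satisfies Eqs. (5) and (6). We may take it to be a trigonometric polynomial. Indeed, a Fejér mean preserves the bound and the vanishing coefficients, and a small correction restores $c_0$ and $c_{\pm1}$.

Let $\mathcal V$ consist of the complex vectors $(v_k)$ with $|k|\le2n_{\max}$, taken as a single subspace. This range includes every nonzero $\tilde T_k$. Set

$$\tilde h[v]=-\sum_k(v_k\tilde T_k+\text{h.c.}).$$

A waveform corresponds to the control $v_k=e^{-i\varphi+ik\theta}$. Let $c\in\mathcal V$ be the coefficient vector of $g$.

Take a regular loop $(y_1,\dots,y_n)$ so small that the envelopes

$$g_i(\theta)=\frac1{2\pi}\sum_k(y_i)_k\,e^{-ik\theta}$$

have modulus below 1. Choose $n'$ with $(1+n/n')\sup|g|<1$. Append $n'$ letters equal to $2\pi(1+n/n')c$, each with envelope $g_i=(1+n/n')g$. The resulting word is regular, and

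$$\Phi(y)=e^{2\pi(n+n')c}.$$

For $x$ in a small closed ball about $y_i$, the function

$$f(\theta)=g_i(\theta)+\frac1{2\pi}\sum_k(x-y_i)_k\,e^{-ik\theta}$$

has modulus uniformly below 1. Let $\chi_M$ be a smooth cutoff that vanishes near $0$ and $2\pi$ and equals 1 on $[1/M,\,2\pi-1/M]$. Define the pulse on $[0,2\pi]$ by

$$\varphi(\theta)=-\chi_M(\theta)\left[M\theta+2\arg\left(1+f(\theta)e^{-iM\theta}\right)\right],$$

using the principal argument. Wherever $\chi_M=1$,

$$e^{-i\varphi}=\frac{f+e^{iM\theta}}{1+\bar fe^{iM\theta}}=f+(1-|f|^2)\sum_{l\ge1}(-\bar f)^{l-1}e^{ilM\theta}.$$

Integration by parts shows that the sum contributes $O(1/M)$ to $\int v_k\,d\theta$, uniformly in $x$. The cutoff also contributes $O(1/M)$. Thus Eq. (B1) holds.

The covering property now gives a sequence of duration $\tau=2\pi M(n+n')$ whose signature is exactly

$$D_M\Phi(y)=e^{\tau c}.$$

The phase vanishes near every junction. Its periodic extension is therefore smooth and has a zero-mean derivative. The truncated propagator agrees through order $\epsilon^p$ with $e^{-i\epsilon\tau\tilde h[c]}$, and $J\tilde h[c]$ acts on $\mathcal S$ as $H_\gamma$. Equation (A4) completes the proof. ∎

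## Appendix C: Construction of the tilted-lattice drive

Put $\epsilon=J'/U$ and $R=\Delta/U$. Let $\tau_0=2\pi d$, where $d$ is the denominator of $R$. In the frame defined by $e^{i(\theta V+R\theta P+\varphi Q)}$, Eq. (16) becomes $i\partial_\theta\psi=\epsilon h\psi$ with

$$h(\theta)=-w(\theta)\sum_u\left(e^{i(R+u)\theta}\,e^{i\varphi Q}K_ue^{-i\varphi Q}+\text{h.c.}\right).$$

Its compression is local, and each term raises an occupation by 1. Appendix A therefore applies.

Take $\mathcal V=\bigoplus_{\nu=0}^3\mathcal V_\nu$, where $\mathcal V_\nu$ has complex coordinates $v_{\nu,u}$ with $|u|\le2n_{\max}$. Set

$$\tilde h[v]=-\sum_{\nu,u}(v_{\nu,u}\tilde K_{\nu,u}+\text{h.c.}).$$

For small $x\in\mathcal V_\nu$, use the pulse

$$w(\theta)=\chi_M(\theta)\left[\frac12+\frac2{\tau_0}\,\mathrm{Re}\sum_ux_u\,e^{-i(R+u)\theta}\right]\in[0,1],$$

where $\chi_M$ is now a cutoff on $[0,\tau_0]$ with values in $[0,1]$. Choose a smooth $\varphi$ that equals $\pi\nu/2$ on the support of $\chi_M$ and vanishes near the endpoints. The rotating and laboratory frames then coincide at the end of each pulse.

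The control lies in $\mathcal V_\nu$ and has components $w\,e^{i(R+u)\theta}$. Since $2R$ is not an integer, the frequencies $R+u$ and $2R+u+u'$ are nonzero multiples of $1/d$. Orthogonality on $[0,\tau_0]$ gives Eq. (B1).

Next, substitute Eq. (18) into

$$-\sum_{|k|\le1}2^{k/2-1}(T_k+T_k^\dagger)$$

and replace each $K_{\nu,u}$ by $\tilde K_{\nu,u}$. Call the result $\tilde h_*$. It is local and Hermitian. Two hops from $\mathcal S$ produce occupations of at most $4\le n_{\max}$, so the truncation has no effect there. Thus $\gamma\tilde h_*$ acts on $\mathcal S$ as $H_\gamma$.

Split each $\tilde K_{\nu,u}$ into its Hermitian and anti-Hermitian parts. This expresses $-i\tilde h_*$ as a real combination of commutators $[-i\tilde h[v],-i\tilde h[v']]$, with coefficients independent of $L$. Hence $-i\epsilon^2\tilde h_*$ is the image of a fixed element $X\in\mathfrak g$ of degree two.

Finally, apply the covering property to a small regular loop with $n$ letters. For large $M$, the element $e^{n\tau_0X/M}$ lies in the neighborhood $\mathcal N$ of the identity. There is therefore a smooth pulse sequence of duration $\tau=Mn\tau_0$ with signature

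$$D_M\,e^{n\tau_0X/M}=e^{\tau X}.$$

Its truncated propagator agrees through order $\epsilon^p$ with $e^{-i\epsilon^2\tau\tilde h_*}$. On $\mathcal S$, this is evolution under $H_\gamma$ for a time $\tau/U$, with $\gamma=U\epsilon^2$. Equation (A4) bounds the error by $CL\,Ut\,\epsilon^{p+1}=CL\,\gamma t\,\epsilon^{p-1}$, which proves Result 3. ∎
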